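\documentclass[reqno,12pt]{amsart}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,hyperref}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\eps}{\varepsilon}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\PP}{\mathbb{P}}
\DeclareMathOperator{\Mor}{Mor}
\DeclareMathOperator{\Pic}{Pic}

\title{Counting rational curves on del Pezzo surfaces with one elliptic curve}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Glas's upper bound for the number of
$\FF_q(t)$-points of bounded height on a del Pezzo surface of degree at most
$5$ over $\FF_q$, with the same constants and in every characteristic. The
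original proof rests on a dimension theorem of Beheshti, Lehmann, Riedl and
Tanimoto, which is obtained from a classification of curves of low degree and
an induction via bend-and-break. We replace this by a direct argument, in which
the rational curves are forced through points of a fixed elliptic curve until
they no longer move.
\end{abstract}

\maketitle

\section{Introduction}
Let $X$ be a smooth del Pezzo surface of degree $d=K_X^2$ over $\FF_q$. Every
point $x\in X(\FF_q(t))$ extends to a morphism $f\colon\PP^1\to X$ over
$\FF_q$. We call $e=-K_X\cdot f_*\PP^1$ the \emph{degree} of $f$, so that the
anti-canonical height of $x$ is $H(x)=q^e$. For an open subset $U\subset X$,
put
\[
N_U(B)=\#\{x\in U(\FF_q(t))\colon H(x)\leq B\}.
\]
According to the conjecture of Batyrev and Manin~\cite{BM}, one should have
$N_U(B)=O_\eps(B^{1+\eps})$ once $U$ is small enough. The following result of
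Glas~\cite[Theorem 1.1]{Glas} gives this estimate for any fixed $\eps>0$,
provided $q$ is large in terms of $\eps$. Our purpose is to give a simpler
proof of it.

\begin{theorem}\label{Th: Main}
Suppose that $1\leq d\leq 5$, and let $U$ be obtained from $X$ by deleting
every rational curve $C$ with $-K_X\cdot C\leq 1$. Put
\[
C_5=1024,\qquad C_4=16,\qquad C_3=27,\qquad C_2=4^4,\qquad C_1=6^6.
\]
Then
\[
N_U(q^e)=O(C_d^eq^e),
\]
with an implied constant depending only on $q$.
\end{theorem}

Earlier, Glas and Hochfilzer~\cite{GH} had obtained the bound
$O_\eps(B^{1+1/d+\eps})$ in characteristic greater than $3$. Finer results are
now available for split surfaces of degree $4$ and $5$; see~\cite{TanSieve}
and~\cite{BFG}. Tanimoto~\cite{TanFib} has also proved an analogue of
Theorem~\ref{Th: Main} for non-constant cubic and quartic del Pezzo surfaces in
large characteristic.

Glas uses B\'ezout's inequality to reduce Theorem~\ref{Th: Main} to a bound for
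the dimension of the space $\Mor_U(\PP^1,X,e)$ of morphisms of degree $e$ whose
image meets $U$. We keep this reduction. The difficulty lies in the dimension
bound, which he takes from Beheshti, Lehmann, Riedl and
Tanimoto~\cite[Theorem 1.1]{BLRT}. In positive characteristic a dominant family
of rational curves may be inseparable, and so the usual computation with normal
bundles is not available. The proof in~\cite{BLRT} first classifies the
families of curves of degree at most $2$, which involves the separability of
the maps defined by $|-K_X|$ and $|-2K_X|$. It then proceeds by induction on
the degree, using bend-and-break in the space of stable maps.

Our argument is different. Fix a smooth curve $E\in|-K_X|$. It has genus one,
so it cannot be a component of a limit of rational curves. It follows that a
family of rational curves which moves at all passes through almost every point
of $E$. We may therefore impose points of $E$ one at a time, losing at most one
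dimension for each, until the family consists of covers of a single curve. If
this curve has degree $c$, then we have imposed at most $c$ points, and its
covers depend on $2e/c+1$ parameters. As $2\leq c\leq e$, we get
\[
\dim\Mor_U(\PP^1,X,e)\leq c+2e/c+1\leq e+3,
\]
which suffices. This treats all $e$ and all characteristics at once. It needs
no stable maps, no deformation theory, no separability statements and no
classification of curves of degree $2$. A few more lines give the exact
dimension $e+2$; see Remark~\ref{Re: Sharp}.

The two ingredients have well-known antecedents. Placing point conditions on a
fixed curve is the method of Caporaso and Harris~\cite{CH} and of
Vakil~\cite{Vakil} in enumerative geometry, and Severi varieties relative to a
smooth plane cubic appear, for example, in~\cite{CDGK}. That rational curves
degenerate only to unions of rational curves is classical, and is also the
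starting point of Mori's bend-and-break; see~\cite[Sections II.2 and
II.5]{Kollar}. The existence of $E$ is the hypothesis
of~\cite[Theorem 1.1]{BLRT}, and our contribution is to deduce the dimension
bound directly from it. The separate results of~\cite{Glas} on varieties of
dimension at least $3$ are not considered here.

\subsection*{Conventions}
Geometric statements are made over $k=\overline{\FF}_q$. Curves are integral. A
closed curve $C\subset X$ is \emph{rational} if its normalisation is $\PP^1$,
and its \emph{degree} is $-K_X\cdot C\geq 1$. We assume throughout that
$1\leq d\leq 5$ and use the following textbook facts, for which we refer
to~\cite[Section III.3]{Kollar} and~\cite[Chapter IV]{Manin}. Over $k$ the
surface $X$ is the blow-up of $\PP^2$ in $9-d$ points, so that numerical and
linear equivalence agree. It contains finitely many $(-1)$-curves. The system
$|-K_X|$ has dimension $d$ and is very ample for $d\geq 3$.

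\section{Counting solutions of equations over finite fields}
The following estimate is well known, and a version of it is used
in~\cite{Glas}. The proof by means of the equations $y_i^q=y_i$ follows Heintz
and Schnorr~\cite{HS} and Cafure and Matera~\cite[Section 2]{CM}.

\begin{proposition}\label{Prop: Count}
Let $V\subset\A^N$ be the zero locus of $r$ polynomials of degree at most
$\delta$, where $\delta\geq1$. If $W\subset V$ is open and has dimension at
most $s$, where $s\geq 0$ is an integer, then
\[
\#(W\cap\FF_q^N)\leq\delta^rq^s.
\]
\end{proposition}

We use B\'ezout's inequality in the following
form~\cite[Example 12.3.1]{Fulton}: the zero locus in $\A^N$ of polynomials
whose degrees are bounded by positive integers $\delta_1,\dots,\delta_l$ has at
most $\delta_1\cdots\delta_l$ irreducible components.

\begin{proof}[Proof of Proposition~\ref{Prop: Count}]
Let $y_1,\dots,y_N$ be the coordinates. The polynomials $y_i^q-y_i$ have only
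finitely many common zeros. Given finitely many irreducible subvarieties of
positive dimension, a general $k$-linear combination of these polynomials
therefore vanishes identically on none of them. Hence we can successively
choose $s$ such combinations which cut $W$ down to a finite set $Z$. This set
contains $W\cap\FF_q^N$. It is open in the zero locus of all $r+s$ polynomials,
so each of its points is an irreducible component of that locus. Thus
$\#Z\leq\delta^rq^s$.
\end{proof}

\section{Counting morphisms to a del Pezzo surface}\label{Se: Morphisms}
Generators $x_i\in H^0(X,\omega_X^{-w_i})$ of the anti-canonical ring embed $X$
into the weighted projective space $\PP(w_1,\dots,w_n)$ over $\FF_q$. The image
is the zero locus of $R$ forms $F_1,\dots,F_R$ of weighted degree $\delta$, as
in the table below; see~\cite[Theorem III.3.5]{Kollar} for $d\leq4$
and~\cite{SD} for $d=5$.
\[
\begin{array}{c|ccccc}
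d&5&4&3&2&1\\ \hline
\text{ambient space}&\PP^5&\PP^4&\PP^3&\PP(1,1,1,2)&\PP(1,1,2,3)\\
R&5&2&1&1&1\\
\delta&2&2&3&4&6
\end{array}
\]
In each case $C_d=\delta^{R\delta}$.

For $e\geq1$, consider the affine space of tuples $a=(a_1,\dots,a_n)$, where
$a_i$ is a binary form of degree $w_ie$. Let $V_e$ be the subset on which
$F_1(a)=\dots=F_R(a)=0$. Each $F_j(a)$ is a binary form of degree $\delta e$.
On equating its coefficients to zero, we see that $V_e$ is defined by
$R(\delta e+1)$ polynomials of degree at most $\delta$.

The tuples whose entries have no common zero on $\PP^1$ form an open subset
$V_e^\circ\subset V_e$. Every $a\in V_e^\circ$ defines a morphism
\[
f_a=(a_1:\dots:a_n)\colon\PP^1\to X
\]
of degree $e$, and $(a,z)\mapsto f_a(z)$ is a morphism
$V_e^\circ\times\PP^1\to X$. Conversely, any $f\colon \PP^1\to X$ of degree $e$
is of the form $f_a$: choose an isomorphism
$f^*\omega_X^{-1}\simeq\mathcal{O}(e)$ and put $a_i=f^*x_i$. If $f$ is defined
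over $\FF_q$, then this can be done over $\FF_q$. The morphism determines $a$
up to a rescaling $a_i\mapsto\lambda^{w_i}a_i$ with $\lambda\in k^\times$.
(A priori $\lambda$ is a rational function on $\PP^1$, but it can have no
zeros.)

Define
\[
W_e=\{a\in V_e^\circ\colon f_a(z)\in U\text{ for some }z\in\PP^1(k)\}.
\]
We check in Corollary~\ref{Cor: Open} that $U$ is open, so that $W_e$ is open
in $V_e$. The main step is the next result, which is proved in
Section~\ref{Se: Dimension}.

\begin{proposition}\label{Prop: Dimension}
For every $e\geq1$ we have $\dim W_e\leq e+4$.
\end{proposition}

\begin{proof}[Proof of Theorem~\ref{Th: Main}]
Points of height $1$ are constant, and there are at most $\#X(\FF_q)\leq q^6$
of them. A point of $U(\FF_q(t))$ of height $q^j>1$ is given by $f_a$ for some
$a\in W_j$ with coefficients in $\FF_q$. Propositions~\ref{Prop: Count}
and~\ref{Prop: Dimension} therefore yield
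\[
N_U(q^e)\leq q^6+\sum_{j=1}^e\delta^{R(\delta j+1)}q^{j+4}
\leq q^6+2\delta^Rq^4(C_dq)^e.
\]
Since $\delta^R\leq32$, the theorem follows.
\end{proof}

\section{Lines and anti-canonical curves}
The facts in this section are known; see~\cite[Section 3]{BLRT}. We include
proofs so that nothing depends on that paper.

\begin{lemma}\label{Le: Lines}
Let $C\subset X$ be a curve of degree $1$. Then either $C$ is a $(-1)$-curve,
or $d=1$ and $C\in|-K_X|$.
\end{lemma}
\begin{proof}
Adjunction gives $C^2=2p_a(C)-1$, and the Hodge index theorem gives
$dC^2\leq1$. So either $p_a(C)=0$ and $C^2=-1$, or $C^2=d=1$. The latter is the
case of equality in the index theorem, which forces $C\sim-K_X$.
\end{proof}

\begin{lemma}\label{Le: Elliptic}
A general member of $|-K_X|$ is a smooth curve of genus one.
\end{lemma}
\begin{proof}
All members are connected of arithmetic genus one, and smoothness is an open
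condition. It is thus enough to find one smooth member, which Bertini's theorem
provides if $d\geq3$.

Let $d\leq2$. If $d=1$, then every member has degree $1$ and so is integral. If
$d=2$, then a non-integral member is a sum of two $(-1)$-curves by
Lemma~\ref{Le: Lines}, so there are only finitely many. In both cases $|-K_X|$
contains a pencil all of whose members are integral. Choose a finite extension
$\FF_Q$ of $\FF_q$ over which this pencil is defined and over which $X$ is the
blow-up of $\PP^2$ in $9-d$ rational points. Then
\[
\#X(\FF_Q)=Q^2+(10-d)Q+1>(Q+1)(Q+2).
\]
These points are covered by the $Q+1$ members of the pencil defined over
$\FF_Q$, so one of these members has more than $Q+2$ of them. That member is
smooth. Indeed, a singular integral curve of arithmetic genus one has a single
singular point and a normalisation of genus zero, and hence has at most $Q+2$
points over $\FF_Q$.
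\end{proof}

\begin{corollary}\label{Cor: Open}
There are finitely many rational curves of degree $1$ on $X$. In particular,
$U$ is open.
\end{corollary}
\begin{proof}
By Lemma~\ref{Le: Lines}, such a curve is a $(-1)$-curve or, when $d=1$, a
singular member of the pencil $|-K_X|$. The latter are finite in number by
Lemma~\ref{Le: Elliptic}.
\end{proof}

\section{Rational curves through points of an elliptic curve}
\label{Se: Dimension}
Fix a smooth curve $E\in|-K_X|$. As $E$ has genus one, every rational curve
$C\subset X$ is different from $E$, and so
\begin{equation}\label{Eq: Meet}
\#(C\cap E)\leq C\cdot E=-K_X\cdot C.
\end{equation}

\begin{lemma}\label{Le: Sweep}
Let $T\subset W_e$ be closed and irreducible, and suppose that the curves
$f_a(\PP^1)$ with $a\in T$ are not all equal. Then their union contains all but
finitely many points of $E$.
\end{lemma}
\begin{proof}
Choose two points of $T$ that give different curves. Any two points of an
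irreducible variety lie on an irreducible curve in it~\cite[\S6]{Mumford}. Let
$B$ be the normalisation of such a curve through our two points. The induced
morphism $\phi\colon B\times\PP^1\to X$ is dominant, because the closure of its
image is irreducible and contains two different curves.

Let $\overline B$ be the smooth compactification of $B$. By elimination of
indeterminacy, $\phi$ extends to a morphism $\overline\phi\colon S\to X$, where
$S$ is obtained from $\overline B\times\PP^1$ by successively blowing up points
lying over $\overline B\setminus B$. As $S$ is projective, $\overline\phi$ is
surjective. The complement of $B\times\PP^1$ in $S$ is a finite union of copies
of $\PP^1$, namely strict transforms of fibres and of exceptional curves. Each
of these maps onto a point or a rational curve, so its image contains only
finitely many points of $E$ by~\eqref{Eq: Meet}. All other points of $E$ lie in
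the image of $\phi$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{Prop: Dimension}]
We may assume that $W_e\neq\emptyset$. Consider pairs $(T,\Sigma)$, where
$T\subset W_e$ is non-empty, closed and irreducible and $\Sigma\subset E$ is
finite, such that
\begin{equation}\label{Eq: Pair}
\Sigma\subset f_a(\PP^1)\ \text{ for all }a\in T
\qquad\text{and}\qquad
\dim W_e\leq\dim T+\#\Sigma.
\end{equation}
One such pair is given by a component of $W_e$ of maximal dimension and
$\Sigma=\emptyset$. By~\eqref{Eq: Meet} we always have $\#\Sigma\leq e$, so we
can choose a pair for which $\#\Sigma$ is maximal.

We claim that the curves $f_a(\PP^1)$ with $a\in T$ are all equal. If not, then
by Lemma~\ref{Le: Sweep} there is a point $p\in E\setminus\Sigma$ over which
the morphism $T\times\PP^1\to X$ has a non-empty fibre. Let $Z$ be an
irreducible component of this fibre. Since $p$ is locally defined by two
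equations in $X$, we have $\dim Z\geq(\dim T+1)-2$. The projection $Z\to T$ is
proper, and it has finite fibres because no $f_a$ is constant. Its image $T'$
is therefore closed and irreducible of dimension at least $\dim T-1$. But then
$(T',\Sigma\cup\{p\})$ satisfies~\eqref{Eq: Pair}, contrary to maximality.

Let $C$ be the common image and let $c$ be its degree. The curve $C$ is
rational and meets $U$, whence $c\geq2$. Moreover $\#\Sigma\leq c$
by~\eqref{Eq: Meet}. Write the normalisation of $C$ as
$f_b\colon\PP^1\to C$ with $b\in V_c^\circ$. For $a\in T$ we have
$f_a=f_b\circ(h_0:h_1)$, where $h_0,h_1$ are coprime binary forms of degree
$m=e/c\geq 1$. Thus $a_i=\lambda^{w_i}b_i(h_0,h_1)$ for some
$\lambda\in k^\times$, and after multiplying $h_0$ and $h_1$ by a $c$-th root
of $\lambda$ we get $a=b(h_0,h_1)$. Hence $T$ lies in the image of the affine
space of pairs $(h_0,h_1)$, which has dimension $2m+2$. It now follows
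from~\eqref{Eq: Pair} that
\[
\dim W_e\leq 2m+2+c=e+4-(c-2)(m-1)\leq e+4.\qedhere
\]
\end{proof}

This completes the proof of Theorem~\ref{Th: Main}.

\begin{remark}\label{Re: Sharp}
Although it is not needed above, one more dimension can be saved. Fix a
component $T_0$ of $W_e$ of maximal dimension. The divisor class $L$ of
$(f_a)_*\PP^1$ is the same for all $a\in T_0$, because its intersection numbers
are. Run the preceding proof using only pairs with $T\subset T_0$ for which
either $\Sigma=\emptyset$ or
\begin{equation}\label{Eq: Abel}
e\sum_{p\in\Sigma}p\not\sim(\#\Sigma)\,L|_E.
\end{equation}
When a point is added to $\Sigma$, this condition excludes only finitely many
choices, since multiplication by $e$ on $\Pic^0(E)$ has finite kernel. So
Lemma~\ref{Le: Sweep} still supplies a suitable point. If at the end we had
$\#\Sigma=c$, then $C|_E=\sum_{p\in\Sigma}p$ and $eC\sim cL$ would
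contradict~\eqref{Eq: Abel}. Hence $\#\Sigma\leq c-1$ and $\dim W_e\leq e+3$.

The map $a\mapsto f_a$ from $W_e$ onto $\Mor_U(\PP^1,X,e)$ has one-dimensional
fibres, so $\dim\Mor_U(\PP^1,X,e)\leq e+2$. Deformation theory shows that every
component has dimension at least $e+2$~\cite[Theorem II.1.2]{Kollar}. We thus
recover the consequence of~\cite[Theorem 1.1]{BLRT} that is used
in~\cite{Glas}.
\end{remark}

\end{document}
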